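\documentclass[reprint,amsmath,amssymb,aps,prl]{revtex4-1}
\newcommand{\rb}{\overline{\rho}_0}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}

\title{Many-body Arrhenius law in arbitrary landscapes and dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Excluded volume lowers the activation energy for the escape of diffusing particles from a trap. The known law, which is read off from the minimum energy configuration, was derived for monotonic one-dimensional potentials. We determine the activation energy of the long-time escape rate for every Lipschitz landscape in every dimension. It is a quantile of an explicit barrier function that accounts for both particles and vacancies. We prove this within the macroscopic fluctuation theory for general transport coefficients, and also directly for interacting hard-core lattice gases. The minimum energy rule fails for this rate already in a harmonic well. There the activation energy has a plateau as a function of density, and its height depends on the kinetics. On the plateau, the rate of the exclusion process is asymptotically twice the square root of the Kramers rate.
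\end{abstract}

\maketitle

\emph{Introduction.---}
Thermal activation sets the pace of chemical reactions, conformational changes and transport through narrow channels. One overdamped particle at inverse temperature $\beta$ escapes over a barrier $\Delta U$ at a rate given by the Arrhenius law (AL) \cite{HTB},
\begin{equation}
\Phi\asymp e^{-\beta\Delta U}.
\end{equation}
Throughout, $\asymp$ means that the ratio of the two sides is $e^{o(\beta)}$ as $\beta\to\infty$ at fixed potential. On a rugged landscape, $\Delta U$ is replaced by a minimax over paths \cite{FW}.

For many particles, $\Phi$ is the long-time decay rate of the probability $\mathcal S(t)$ that none has escaped. Kumar, Pal and Shpielberg \cite{KPS1} studied it with the macroscopic fluctuation theory (MFT) \cite{MFT,AM}. For monotonic potentials in one dimension they found $\Phi\asymp e^{-\beta\Delta U g}$ with $g=1-U_{top}/\Delta U$, where $U_{top}$ is the highest occupied level of the minimum energy configuration (MEC). They derived this for the symmetric exclusion and inclusion processes (SSEP and SIP) in a linear potential, and tested other potentials numerically. They left open general landscapes, higher dimensions and Katz-Lebowitz-Spohn (KLS) interactions \cite{KLS}.

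A later perturbative argument \cite{KPS2} sorted the models into two classes, with and without excluded volume, within which $g$ does not depend on the dynamics. Ref.~\cite{KPS3} applied the MEC rule to non-monotonic potentials in one dimension, assuming that the gas relaxes to the MEC before the first escape. It proposed counting the extrema of the potential from the kinks of $g$.

In this letter we solve the excluded volume problem for a general landscape. Let the trap be $\Omega=[0,1]^d$ in units of its size $L$. Its boundary is reflecting except for an absorbing part $\Gamma$, a nonempty finite union of closed $(d-1)$-dimensional rectangles (endpoints if $d=1$). The potential $U$ is any function with a Lipschitz constant $K>0$. The mean density is $\rb\in(0,1)$, in units of close packing. For a continuous path $\gamma$ from $x$ to $\Gamma$, define its highest point above the start and its largest climb,
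\begin{align*}
a(\gamma)&=\max_t U(\gamma_t)-U(x),\\
b(\gamma)&=\max_{s\le t}\,[U(\gamma_t)-U(\gamma_s)].
\end{align*}
The interactions enter through one exponent $\kappa\ge0$, defined in Eq.~\eqref{tails}, which measures how the mobility vanishes at close packing. For the SSEP, $\kappa=1$. We define the barrier function
\begin{equation}
B(x)=\inf_\gamma\max\{a(\gamma),\theta\, b(\gamma)\},\qquad \theta=\frac{\kappa}{1+\kappa}.
\label{B}
\end{equation}
With $|\cdot|$ denoting volume, our main result is
\begin{equation}
\Phi\asymp e^{-\beta\cE},\qquad
\cE=\max\{E\ge0:\ |\{B\ge E\}|\ge\rb\}.
\label{main}
\end{equation}
Thus the particles fill the points with the largest $B$, and $\cE=\Delta U g$ is the value of $B$ at the last point filled. For an increasing potential on $[0,1]$ with $\Gamma=\{1\}$, we have $B=U(1)-U$. Then Eq.~\eqref{main} gives $\cE=U(1)-U(\rb)$, the law of Ref.~\cite{KPS1}.

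To see where $\theta$ comes from, consider a well with bottom $U_-$ and rim $U_+$, filled up to a level $m$. Particles leave it at a rate $e^{-\beta(U_+-m)}$. Particles stored behind the well can advance only when a vacancy crosses it, which happens at a rate $e^{-\kappa\beta(m-U_-)}$. The sum is smallest when both barriers equal $\theta(U_+-U_-)$. This balance is known from the current of driven exclusion processes across an adverse slope, for $\theta=1/2$ \cite{RB,BECE,JSI} and for other fractions \cite{J}. Eq.~\eqref{main} shows how it combines with the particle number and the geometry of the trap.

\emph{Macroscopic Fluctuation Theory.---}
The diffusivity $D(\rho)$ and mobility $\chi(\rho)$ are continuous and positive on $(0,1)$. As in Ref.~\cite{KPS1}, they are held fixed as the trap deepens. The chemical potential $\psi(\rho)$, with $\psi'=D/\chi$, is assumed to map $(0,1)$ onto $\mathbb R$. Writing $\sigma(\psi)=\chi(\rho)$, we assume
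\begin{equation}
\lim_{\psi\to-\infty}\frac{\ln\sigma}{\psi}=1,\qquad
\lim_{\psi\to+\infty}\frac{\ln\sigma}{\psi}=-\kappa.
\label{tails}
\end{equation}
The first condition says that the dilute gas is ideal. For the SSEP, $\sigma=e^\psi/(1+e^\psi)^2$. The ``strong particles'' of Ref.~\cite{KPS2}, which push blocks of length $n$ at rate $r(n)$, have $D=\sum_n n^2r(n)\rho^{n-1}$ and $\chi=\rho(1-\rho)D$. The choice $r(n)=n^{-2-\kappa}$ realizes any $\kappa\in[0,1]$.

In diffusive units, a history with $\partial_s\rho=-\nabla\cdot j$ has weight $e^{-L^d\mathcal A}$, where
\begin{equation*}
\mathcal A=\int_0^t\!ds\!\int_\Omega\frac{|j-J|^2}{4\chi},\qquad J=-\chi\nabla(\psi+\beta U).
\end{equation*}
Survival requires $\rho=0$ on $\Gamma$ and no flux through the boundary. Refs.~\cite{KPS1,KPS2} assume the additivity principle \cite{BD}, namely that the optimal history is static. Here it follows from the usual time-reversal identity \cite{MFT}. Expand the square and integrate the cross term by parts, first truncating $\psi$ where it diverges. This gives
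\begin{equation*}
\mathcal A=\int_0^t\!ds\Big(I[\rho_s]+\int_\Omega\frac{|j|^2}{4\chi}\Big)+\tfrac12\,\mathcal F[\rho_s]\Big|_{s=0}^{s=t}.
\end{equation*}
The free energy $\mathcal F=\int_\Omega(\beta U\rho+\int_{1/2}^\rho\psi)$ is bounded below, and
\begin{align}
I[\rho]&=\frac14\int_\Omega\sigma(\psi)\,|\nabla\psi+\beta\nabla U|^2\nonumber\\
&=\int_\Omega\big|\nabla F+\tfrac12\beta\sqrt\chi\,\nabla U\big|^2,
\label{I}
\end{align}
with $F=\frac12\int_{-\infty}^\psi\sqrt\sigma$. For an initial profile of finite free energy, time dependence can therefore lower $\mathcal A$ below $t\inf I$ only by a constant. Hence $\mathcal S(t)$ decays as $e^{-L^dt\Phi}$, where
\begin{equation}
\Phi=\inf\Big\{I[\rho]:\ F\in H^1(\Omega),\ F|_\Gamma=0,\ \int_\Omega\rho=\rb\Big\}.
\label{Phi}
\end{equation}
The integrand of $I$ is set to zero where $\rho\in\{0,1\}$. For $d=1$ this is the minimization problem of Ref.~\cite{KPS1} up to normalization, with $J=0$ at the reflecting wall as its natural boundary condition.

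\emph{Stable fillings.---}
We first solve the geometric problem that remains at $\beta=\infty$. Put a straight segment of length $r$ in front of a path $\gamma$. The new path $\gamma'$ satisfies
\begin{equation}
\begin{split}
a(\gamma')&\le a(\gamma)+Kr,\\
b(\gamma')&\le\max\{b(\gamma),\,a(\gamma)+Kr\}.
\end{split}
\label{prefix}
\end{equation}
Since $a\le b$, the function $B$ is $K$-Lipschitz. It vanishes on $\Gamma$. We will also use the fact that a continuous function on $\Omega$ lies strictly between any two of its distinct values on a set of positive volume. In particular, $|\{B>E\}|>\rb$ for $0<E<\cE$.

Fix $E>0$. Set $P=E/\kappa$ if $\kappa>0$ and $P=1+\max U-\min U$ if $\kappa=0$, and let $W=E+P$. In both cases $b(\gamma)\ge W$ is equivalent to $\theta b(\gamma)\ge E$. We call a continuous function $\varphi$ on $\Omega$ \emph{$E$-stable} if $\varphi\le-E$ on $\Gamma$ and $U+\varphi$ is locally constant on $\{-E<\varphi<P\}$. One may think of $U+\varphi$ as the local filling level, and of $\{\varphi>0\}$ as the filled region. We need two facts.

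(F1) \emph{If $\varphi$ is $E$-stable, then $\{\varphi\ge0\}\subset\{B\ge E\}$.}

Let $\varphi(x)\ge0$, let $\gamma$ be any path from $x$ to $\Gamma$, and let $t$ be the first time at which $\varphi(\gamma_t)=-E$. If $\varphi<P$ until then, $U+\varphi$ stays constant, so $a(\gamma)\ge E$. Otherwise let $s<t$ be the last time before $t$ at which $\varphi=P$. Then $U+\varphi$ is constant on $[s,t]$, so $b(\gamma)\ge W$. In either case $\max\{a,\theta b\}\ge E$, which proves (F1).

(F2) \emph{If $0<E<\cE$, there is a $K$-Lipschitz $E$-stable $\varphi$ such that, for all $\epsilon>0$,}
\begin{equation}
|\{\varphi\ge\epsilon\}|<\rb<|\{\varphi>-\epsilon\}|.
\label{mass}
\end{equation}
\emph{If $\kappa=0$, then also $\varphi<P$ everywhere.}

To construct it, take paths from $x$ to $\Gamma$ and put
\begin{equation*}
q(x)=\min\big\{W,\ \inf\{a(\gamma):b(\gamma)<W\}\big\},
\end{equation*}
with $\inf\emptyset=\infty$. Clearly $q=0$ on $\Gamma$. Let $r=|x-x'|$. If $q(x)+Kr<W$, then by Eq.~\eqref{prefix} a nearly optimal path from $x$, extended to start at $x'$, still has $b<W$. Hence $q(x')\le q(x)+Kr$. This bound is trivial otherwise, so $q$ is $K$-Lipschitz. If in addition $Kr<q(x)$, the extension does not change the maximum of $U$ on the path. Then $(U+q)(x')\le(U+q)(x)$. Exchanging the two points shows that $U+q$ is locally constant on $\{0<q<W\}$.

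If $B(x)>E$, every path with $b<W$ has $a\ge B(x)$, so $q(x)>E$. Thus $|\{q>E\}|>\rb$, and we can choose $m$ with
\begin{equation*}
|\{q>E,\ U<m\}|\le\rb\le|\{q>E,\ U\le m\}|.
\end{equation*}
Set $\varphi=\min\{q-E,\,m-U\}$. At a point where $-E<\varphi<P$, either $0<q<W$, or $q=W$ and $\varphi=m-U$ nearby. In both cases $U+\varphi$ is locally constant, so $\varphi$ is $E$-stable. The choice of $m$ gives $|\{\varphi>0\}|\le\rb\le|\{\varphi\ge0\}|$. Eq.~\eqref{mass} follows, because $\{-\epsilon<\varphi<0\}$ has positive volume, and so does $\{0<\varphi<\epsilon\}$ unless $\{\varphi\ge\epsilon\}$ is empty. For $\kappa=0$ we have $\varphi<q\le\max U-\min U<P$. This proves (F2).

\emph{Excluded volume.---}
We now prove Eq.~\eqref{main} for the rate \eqref{Phi}, starting with the lower bound on $\Phi$. Suppose that along a sequence $\beta\to\infty$ there are admissible profiles $\rho_\beta$ with $I<e^{-\beta E'}$, and let $0<E<E'$. Let $\varphi_\beta$ be $\psi(\rho_\beta)/\beta$ truncated to $[-E,P]$. It is a Lipschitz function of $F$, so it belongs to $H^1$, and it equals $-E$ on $\Gamma$. On $A_\beta=\{-E<\varphi_\beta<P\}$, Eq.~\eqref{tails} gives $\sigma\ge e^{-\beta E-o(\beta)}$. Therefore
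\begin{equation}
\int_{A_\beta}|\nabla\varphi_\beta+\nabla U|^2\le e^{-\beta(E'-E)+o(\beta)}\to0,
\label{rigid}
\end{equation}
while $\nabla\varphi_\beta=0$ almost everywhere outside $A_\beta$.

A subsequence thus converges, weakly in $H^1$ and almost everywhere, to a function $\varphi$ with $|\nabla\varphi|\le K$ and $\varphi=-E$ on $\Gamma$. Let $\omega$ be continuous with compact support in $(-E,P)$. The field $\omega(\varphi_\beta)\nabla(\varphi_\beta+U)$ tends to zero by Eq.~\eqref{rigid}, and it tends weakly to $\omega(\varphi)\nabla(\varphi+U)$. Hence $\varphi$ is $E$-stable. Where $\varphi<0$ we have $\rho_\beta\to0$, and everywhere $\rho_\beta\le1$. By (F1),
\begin{equation*}
\rb\le|\{\varphi\ge0\}|\le|\{B\ge E\}|.
\end{equation*}
So $E\le\cE$ for every $E<E'$, which proves $\Phi\ge e^{-\beta\cE-o(\beta)}$.

For the upper bound, let $0<E<\cE$, take $\varphi$ from (F2), and fix $0<\epsilon<\min\{E,P\}/4$. The cutoff
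\begin{equation}
\zeta(x)=\min\{1,\,K\,\mathrm{dist}(x,\Gamma)/\epsilon\}
\label{zeta}
\end{equation}
equals one wherever $\varphi\ge-E+\epsilon$. Consider the trial profile
\begin{equation}
F=\frac\zeta2\int_{-\infty}^{\beta\varphi+c}\sqrt{\sigma(\psi)}\,d\psi.
\label{trial}
\end{equation}
By Eq.~\eqref{mass}, for large $\beta$ its mass is below $\rb$ at $c=-2\epsilon\beta$ and above $\rb$ at $c=2\epsilon\beta$. Some $c$ in between therefore gives mass $\rb$.

The integrand of $I$ vanishes on $\{-E+\epsilon<\varphi<P\}$. On $\{\varphi\le-E+\epsilon\}$, both $\chi$ and $|\nabla F|^2$ are at most $e^{-\beta(E-3\epsilon)+o(\beta)}$. The set $\{\varphi\ge P\}$ is empty if $\kappa=0$. Otherwise, on that set $\sigma\le e^{-\beta(E-2\kappa\epsilon)+o(\beta)}$ and $|\nabla\psi+\beta\nabla U|\le2\beta K$. Letting $\epsilon\to0$ and $E\to\cE$ gives $\Phi\le e^{-\beta\cE+o(\beta)}$. If $\cE=0$, any fixed admissible profile with $\sup\rho<1$ gives $I=O(\beta^2)$. This completes the proof of Eq.~\eqref{main}.

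\emph{No excluded volume.---}
The same method covers unbounded densities for $d=1$ and $\Gamma=\{1\}$. Keep the first condition in Eq.~\eqref{tails}. Assume that $\psi\to\infty$ as $\rho\to\infty$, or that the model is the SIP, for which $\rho=1/(e^{-\psi}-1)$. Then for every $\rb>0$,
\begin{equation}
\Phi\asymp e^{-\beta E_1},\qquad E_1=\max_{x\le y}\,[U(y)-U(x)].
\label{SIP}
\end{equation}
This is the single-particle AL.

Indeed, suppose $I<e^{-\beta E'}$ and $0<E<E'$. Let $x$ be the last point with $\rho=\rb$, and $y>x$ the first point after it with $\psi=-\beta E$. On $[x,y]$ we have $\sigma\ge e^{-\beta E-o(\beta)}$. By Cauchy-Schwarz, $\psi+\beta U$ changes by $o(1)$ across this interval. Thus $U(y)-U(x)\to E$, and $E\le E_1$.

Conversely, for $E_1>0$ use Eq.~\eqref{trial} with $E=E_1$ and $\varphi(x)=\max_{y\ge x}U(y)-U(x)-E_1$. This function is Lipschitz with maximum zero, and $U+\varphi$ is locally constant on $\{\varphi>-E_1\}$. The mass tends to zero at $c=-\epsilon\beta$. It is unbounded at $c=\epsilon\beta$ as $\beta\to\infty$ or, for the SIP, as $c\uparrow0$. After tuning $c$, only $\{\varphi\le-E_1+\epsilon\}$ contributes to $I$, and it is bounded as before. For $E_1=0$ a fixed profile again suffices.

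\emph{Lattice gases.---}
The law \eqref{main} can also be established without the MFT. Place $M$ hard-core particles on $\Lambda=\Omega\cap(\mathbb Z/L)^d$, with $M/|\Lambda|\to\rb$ and equilibrium measure
\begin{equation*}
\pi(\eta)\propto\exp\Big[-\beta\sum_xU(x)\eta_x-V(\eta)\Big].
\end{equation*}
The interaction $V$, in thermal units, changes by at most a fixed $v$ when one occupation number is flipped. Particles jump to vacant neighboring sites with detailed balance, and are absorbed from the sites of $\Gamma$. All these rates lie between $C^{-1}e^{-K\beta/L}$ and $Ce^{K\beta/L}$ for a fixed $C$, as Metropolis rates do. Let $\lambda$ be the exact decay rate of $\mathcal S(t)$ in microscopic time. It does not depend on the initial configuration, and $1/\lambda$ is the mean escape time from the quasi-stationary state.

In the Supplemental Material we prove that, as $\beta,L\to\infty$,
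\begin{equation}
\lambda\asymp L^{d-2}e^{-\beta\cE}\qquad\text{with }\theta=\tfrac12,
\label{micro}
\end{equation}
in each of the following cases.

(i) $V=0$ in any dimension, or $d=1$ with a translation-invariant finite-range $V$, as in the KLS model. No relation between $L$ and $\beta$ is required.

(ii) $V$ and $d$ are arbitrary, and $\ln L=o(\beta)$.

\emph{Limits of the minimum energy rule.---}
Take the usual geometry, in which $\min U=0$ and $U=\Delta U=\max U$ on $\Gamma$. Then
\begin{equation*}
B(x)=\max\{\Delta U-U(x),\ \theta[\Delta U-U_-(x)]\},
\end{equation*}
where $U_-(x)=\sup_\gamma\min_tU(\gamma_t)$ is the highest level at which $x$ is connected to the exit. The MEC value $\Delta U-U_{top}$ is the quantile \eqref{main} of the smaller function $\Delta U-U$. Two ordered continuous functions with equal quantiles have equal integrals, and so coincide. The MEC rule therefore gives $\Phi$ at all densities \emph{if and only if}
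\begin{equation}
\Delta U-U(x)\ge\theta\,[\Delta U-U_-(x)]\quad\text{for all }x.
\label{crit}
\end{equation}
For $d\ge2$, vacancies can bypass an isolated well, and only troughs that separate $x$ from the exit matter.

The criterion fails for the harmonic well $U=\Delta U(2x-1)^2$ with $\Gamma=\{1\}$. Writing $\rho_*=\sqrt{1-\theta}$, Eq.~\eqref{main} gives
\begin{equation}
g=\begin{cases}
1-\rb^{\,2},&\rb\le\rho_*,\\
\theta,&\rho_*\le\rb\le(1+\rho_*)/2,\\
4\rb(1-\rb),&\rb\ge(1+\rho_*)/2.
\end{cases}
\label{harm}
\end{equation}
The MEC gives $1-\rb^{\,2}$ throughout. At $\rb=0.85$, the SSEP has $g=1/2$, whereas strong particles with $\kappa=0$ have $g=0.2775$. These two gases have the same equilibrium state. The excluded volume class of Ref.~\cite{KPS2} thus splits into a continuum of classes labeled by $\kappa$.

On the plateau we also obtain the prefactor for the SSEP. Let $U$ decrease strictly to $U(x_*)=0$ and then increase strictly to $U(1)=\Delta U$, with $\Delta U/2<U(0)\le\Delta U$. Let $x_-<x_+$ solve $U=\Delta U/2$. For $x_+-x_-<\rb<x_+$, the Supplemental Material shows that
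\begin{equation}
\Phi=[2+o(1)]\sqrt{\Phi_1},\qquad \Phi_1=\frac1{R_+R_-}.
\label{sqrt}
\end{equation}
Here $R_+=\int_{x_*}^1e^{\beta U}$ and $R_-=\int_0^1e^{-\beta U}$, so $\Phi_1$ is the Kramers rate of a single particle.

The plateau also occurs when the global minimum is at the reflecting wall, as in Ref.~\cite{KPS3}. Let $U/\Delta U$ interpolate linearly between $0,\frac34,\frac14,1$ at $x=0,\frac13,\frac23,1$. For the SSEP, $g=\frac38$ on $\frac{25}{36}\le\rb\le\frac56$. The kinks of $g$ are at $\frac19$, $\frac{25}{36}$ and $\frac56$, whereas the MEC has kinks at $\frac19$ and $\frac89$. So the kinks of $\Phi$ do not in general count the extrema of $U$. The piecewise linear example of Ref.~\cite{KPS3}, with extrema at $\frac23\Delta U$ and $\frac13\Delta U$, just satisfies Eq.~\eqref{crit}.

The MEC rule does govern a different observable. Consider the lattice gas in this geometry, with $\ln L=o(\beta)$ and level sets of $U$ of zero volume. The Supplemental Material shows that the mean time $\overline\tau$ to the first escape satisfies
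\begin{equation}
\overline\tau_\pi\asymp e^{\beta(\Delta U-U_{top})},\qquad
\max_\eta\overline\tau_\eta\asymp e^{\beta\cE}.
\label{times}
\end{equation}
The subscript denotes the initial condition. The first relation proves the picture of Ref.~\cite{KPS3} for an equilibrium start, in any dimension. Where $\cE>\Delta U-U_{top}$, however, this mean time is exponentially shorter than $1/\lambda$.

\emph{Discussion.---}
For particles with excluded volume, the activation energy of the long-time escape rate is the quantile \eqref{main} of the barrier function \eqref{B}. This holds for any Lipschitz landscape, in any dimension and at any filling. The longest-lived state need not be the MEC, because a filled well can hold particles behind it above the equilibrium level. By Eq.~\eqref{times}, experiments that infer a landscape from escape times must therefore control how the trap is loaded. The height of a plateau also carries new information, since it equals $\theta$ times the depth of the blocking well.

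Several questions remain open. Our interactions, apart from the hard core, are of the order of the thermal energy, and binding energies comparable to $\Delta U$ are not covered. We obtained the prefactor only on the plateau of a single well, and treated unbounded densities only for $d=1$. For interacting lattice gases in $d\ge2$, our microscopic proof needs $\ln L=o(\beta)$. Mixtures of several species are a natural next step.

\onecolumngrid
\section*{Supplemental Material}
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

In Secs.~S1--S3, $\theta=1/2$ and $P=E$. Brackets denote the average over $\pi$, and $\eta^{xy}$ is $\eta$ with the contents of $x$ and $y$ exchanged. For a function $f$ of the configuration, put
\begin{equation*}
G_{xy}=\big\langle[f(\eta^{xy})-f(\eta)]^2\big\rangle,\qquad
N_x=\langle\eta_xf^2\rangle,\qquad
\cD(f)=\sum_{\text{bonds }xy}G_{xy}+\sum_{x\in\Gamma\cap\Lambda}N_x.
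\end{equation*}
Every rate is $e^{o(\beta)}$, so $\cD$ equals the Dirichlet form of the absorbed process up to a factor $e^{o(\beta)}$. By reversibility and the Rayleigh-Ritz principle, $\lambda\asymp\min_f\cD(f)/\langle f^2\rangle$. The positive constants $c$ and $C$ below may depend on $\epsilon$, but not on $\beta$, $L$ or $f$.

\subsection*{S1. Upper bound on $\lambda$}

Let $0<E<\cE$ and $0<\epsilon<E/4$. Take $\varphi$ from (F2) and $\zeta$ from Eq.~\eqref{zeta}, and set
\begin{equation*}
f(\eta)=\prod_{x:\,\eta_x=1}h_x,\qquad h=\zeta e^{\beta(U+\varphi)/2},\qquad z=\zeta^2e^{\beta\varphi}.
\end{equation*}
Then $N_x=0$ on $\Gamma$. Give a configuration $\xi$ the weight $e^{-V(\xi)}\prod_{x:\,\xi_x=1}z_x$, and let $Z_n$ be the total weight of the $n$-particle configurations.

By Eq.~\eqref{mass}, each configuration of $M-1$ particles has at least $cL^d$ vacancies in $\{\varphi>-\epsilon\}$. Filling one multiplies the weight by at least $e^{-\beta\epsilon-v}$, and each outcome arises in at most $|\Lambda|$ ways. Likewise, each configuration of $M+1$ particles has at least $cL^d$ particles in $\{\varphi<\epsilon\}$, and removing one multiplies the weight by at least $e^{-\beta\epsilon-v}$. Hence
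\begin{equation}
Z_{M\pm1}\le Ce^{\beta\epsilon}Z_M.
\label{Z}
\end{equation}

For a bond $xy$, let $Z^{xy}$ be the total weight of the $(M-1)$-particle configurations with $x$ and $y$ vacant. Since $|\nabla h|\le K(\epsilon^{-1}+\beta)e^{\beta(U+\varphi)/2}$,
\begin{equation*}
\frac{G_{xy}}{\langle f^2\rangle}\le e^v(h_x-h_y)^2\big(e^{-\beta U(x)}+e^{-\beta U(y)}\big)\frac{Z^{xy}}{Z_M}
\le L^{-2}e^{\beta\varphi(x)+o(\beta)}\frac{Z^{xy}}{Z_M}.
\end{equation*}
If the bond lies in $\{-E+\epsilon<\varphi<E\}$, then $h_x=h_y$ and $G_{xy}=0$. If it meets $\{\varphi\le-E+\epsilon\}$, we use $Z^{xy}\le Z_{M-1}$. If it meets $\{\varphi\ge E\}$, we use $z_xz_yZ^{xy}\le e^{2v}Z_{M+1}$, with $\zeta=1$ at both ends. In both cases Eq.~\eqref{Z} bounds the right side by $L^{-2}e^{-\beta(E-2\epsilon)+o(\beta)}$. Summing over bonds and letting $\epsilon\to0$, $E\to\cE$ gives $\lambda\le L^{d-2}e^{-\beta\cE+o(\beta)}$.

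If $\cE=0$, take $\varphi=0$ and $\epsilon$ so small that $|\{\zeta=1\}|>\rb$. Then $Z_{M-1}\le CZ_M$, and each bond contributes at most $L^{-2}e^{o(\beta)}$.

\subsection*{S2. Lower bound on $\lambda$}

We use canonical paths in configuration space \cite{HS}. Let $y_0,\dots,y_n$ be distinct sites, with $y_0$ occupied and $y_n$ vacant in $\eta$. The following \emph{relay} turns $\eta$ into $\eta^{y_0y_n}$ with one jump across each link $y_ly_{l+1}$. List the index $0$ and the vacant indices in increasing order. For each consecutive pair $p<p'$ in turn, advance the particles at $y_p,\dots,y_{p'-1}$ by one link, the front one first. With $\delta_l$ denoting a particle at $y_l$, the configurations visited are
\begin{equation}
\xi=\eta-\delta_0+\delta_p+\delta_{p'}-\delta_l,\qquad p\le l\le p'.
\label{relay}
\end{equation}
In particular, $|V(\xi)-V(\eta)|\le4v$.

\emph{Step 1: short exchanges.} Let $K|x-y|_1\le\epsilon$. Join $x$ to $y$ by a shortest lattice path, with $n\le dL$ bonds. Then
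\begin{equation}
G_{xy}\le Le^{2\beta\epsilon+o(\beta)}\sum_{e\in\text{path}}G_e.
\label{short}
\end{equation}

In case (i), write the exchange as $2n-1$ transpositions of neighbors, out and back along the path, as in the moving particle lemma \cite{Q}. Each intermediate map $\eta\mapsto\xi$ is a bijection and changes $\sum_xU(x)\eta_x$ by at most $2\epsilon$. For $d=1$ it shifts an interval by one site and alters at most three other sites, so it changes $V$ by at most $C$. Thus $\pi(\eta)\le Ce^{2\beta\epsilon}\pi(\xi)$. Cauchy-Schwarz along the sequence gives Eq.~\eqref{short}.

In case (ii), use the relay from whichever endpoint is occupied. By Eq.~\eqref{relay}, $\pi(\eta)\le e^{\beta\epsilon+4v}\pi(\xi)$. Given the link and $\xi$, the configuration $\eta$ is determined by $p$, $p'$ and the direction. This costs a factor of at most $2(n+1)^2=e^{o(\beta)}$, and Eq.~\eqref{short} follows again.

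\emph{Step 2: a finite chain.} Let $x_0,\dots,x_k$ be distinct sites, with $u_i=U(x_i)$ and $T_i=\max_{j\ge i}u_j$. Assume that $|u_{i+1}-u_i|\le\epsilon$, that $T_0-u_0\le E$, and that $T_i-u_i\le2E$ for all $i$. We claim that
\begin{equation}
N_{x_0}\le(k+1)2^{k+1}e^{\beta(E+2\epsilon)+4v}\Big(\sum_{i<k}G_{x_ix_{i+1}}+N_{x_k}\Big).
\label{chain}
\end{equation}

Call $i$ \emph{shallow} if $T_i-u_i\le E$. Both $0$ and $k$ are shallow. Given $\eta$ with $x_0$ occupied, let $i$ be the last occupied shallow index. If $i=k$, do nothing. Otherwise $x_k$ is vacant, and we run the relay along $x_i,\dots,x_k$. By Eq.~\eqref{relay}, the potential energy along the way exceeds that of $\eta$ by $(u_p-u_i)+(u_{p'}-u_l)$, with $i\le p\le l\le p'$.

If $l=p$ or $l=p'$, this excess is at most $T_i-u_i\le E$. Otherwise $p+1$ and $p'-1$ are occupied in $\eta$ and larger than $i$, so they are not shallow. Since $T$ is nonincreasing,
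\begin{align*}
u_p&\le u_{p+1}+\epsilon<T_{p+1}-E+\epsilon\le T_i-E+\epsilon\le u_i+\epsilon,\\
u_{p'}&\le u_{p'-1}+\epsilon<T_{p'-1}-E+\epsilon\le T_l-E+\epsilon\le u_l+E+\epsilon.
\end{align*}
Hence $\pi(\eta)\le e^{\beta(E+2\epsilon)+4v}\pi(\xi)$ throughout. Write $f(\eta)$ as the sum of at most $k$ increments and the value at the final configuration, in which $x_k$ is occupied. Each $\xi$ arises from at most $2^{k+1}$ configurations $\eta$, since the two agree off the chain. Cauchy-Schwarz now gives Eq.~\eqref{chain}.

\emph{Step 3: averaging over chains.} Let $x$ be an interior point of $\Omega$ with $B(x)<E_0$. We claim that every sufficiently small box $Q$ around $x$ satisfies
\begin{equation}
\sum_{y\in Q\cap\Lambda}N_y\le L^2e^{\beta(E_0+5\epsilon)+o(\beta)}\,\cD(f).
\label{local}
\end{equation}

Choose a path from $x$ to $\Gamma$ with $a<E_0$ and $b<2E_0$. Take successive points on it, the first being $x$ and the last in $\Gamma$, at $\ell^1$ spacing at most $\epsilon/2K$. Within $\ell^1$ distance $\epsilon/4K$ of these points, choose disjoint interior boxes $Q_0=Q,Q_1,\dots,Q_{k-1}$ and a $(d-1)$-dimensional rectangle $Q_k\subset\Gamma$. These choices do not depend on $\beta$ or $L$. Pick the sites $x_i\in Q_i\cap\Lambda$ independently and uniformly. Every such chain satisfies the hypotheses of Step 2 with $E=E_0+\epsilon$, and each of its links satisfies that of Step 1.

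Join $x_i$ to $x_{i+1}$ by adjusting one coordinate at a time. On the last link, adjust the coordinate normal to $Q_k$ last. A given bond is then used only if $d-1$ independent coordinates, each uniform over at least $cL$ values, take prescribed values. This has probability at most $CL^{1-d}$, as does the event that $x_k$ is a given site. Insert Eq.~\eqref{short} into Eq.~\eqref{chain} and average over the chain. The result is
\begin{equation*}
L^{-d}\sum_{y\in Q\cap\Lambda}N_y\le L\cdot L^{1-d}\,e^{\beta(E_0+5\epsilon)+o(\beta)}\,\cD(f),
\end{equation*}
which is Eq.~\eqref{local}.

\emph{Step 4: counting particles.} Let $E_0>\cE$, so that $|\{B<E_0\}|>1-\rb$. Choose a finite union $S$ of closed interior boxes in $\{B<E_0\}$ with $|S|>1-\rb$. Every configuration has at least $cL^d$ particles in $S$, so $cL^d\langle f^2\rangle\le\sum_{y\in S\cap\Lambda}N_y$. Cover $S$ by finitely many of the boxes of Step 3. This gives $\lambda\ge L^{d-2}e^{-\beta(E_0+5\epsilon)-o(\beta)}$. Letting $\epsilon\to0$ and $E_0\to\cE$ completes the proof of Eq.~\eqref{micro}.

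\subsection*{S3. Mean escape times}

Let $\ln L=o(\beta)$. The spectral theorem bounds the survival probability from $\eta$ by $\pi(\eta)^{-1/2}e^{-\lambda t}$, and $-\ln\pi(\eta)\le C\beta L^d$. Together with the quasi-stationary mean $1/\lambda$, this gives $1/\lambda\le\max_\eta\overline\tau_\eta\le C\beta L^d/\lambda$. The second relation in Eq.~\eqref{times} follows.

For the first relation, note that $|\{U\le U_{top}\}|=\rb$ and $0<U_{top}<\Delta U$. Let $\epsilon>0$ be small. Every configuration has at least $cL^d$ vacancies in $\{U<U_{top}+\epsilon\}$. Moving a particle from $x\in\Gamma$ to one of them multiplies $\pi$ by at least $e^{\beta(\Delta U-U_{top}-\epsilon)-2v}$. Counting as in Sec.~S1 gives $\langle\eta_x\rangle\le Ce^{-\beta(\Delta U-U_{top}-\epsilon)}$. The process without absorption is stationary under $\pi$, so the probability of an escape before time $t$ is at most $t\,e^{o(\beta)}\sum_{x\in\Gamma\cap\Lambda}\langle\eta_x\rangle$. Hence $\overline\tau_\pi\ge e^{\beta(\Delta U-U_{top}-\epsilon)-o(\beta)}$.

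Conversely, take a segment from an interior point with $U<U_{top}-\epsilon$ to $\Gamma$, and let $x$ be its last point with $U=U_{top}-\epsilon$. Then $B(x)\le\Delta U-U_{top}+\epsilon$. Take a box $Q$ around $x$ on which $U<U_{top}-\epsilon/2$, and for which Eq.~\eqref{local} holds with $E_0=\Delta U-U_{top}+2\epsilon$. Let $A$ be the event that at least half of $Q$ is occupied. Outside $A$, the potential energy exceeds its minimum by at least $cL^d$. The entropy and the variation of $V$ are $O(L^d)$, so $\pi(A^c)\le e^{-c\beta L^d}$. Therefore
\begin{equation*}
\langle f\rangle^2\le2\langle f^2\mathbf 1_A\rangle+2\pi(A^c)\langle f^2\rangle
\le CL^{-d}\sum_{y\in Q\cap\Lambda}N_y+2e^{-c\beta L^d}\langle f^2\rangle
\le e^{\beta(\Delta U-U_{top}+7\epsilon)+o(\beta)}\,\cD(f),
\end{equation*}
where the last step uses Eqs.~\eqref{local} and \eqref{micro}. The function $\overline\tau_\eta$ is minus the inverse generator applied to the constant $1$, so $\overline\tau_\pi\asymp\sup_f\langle f\rangle^2/\cD(f)$. This gives the matching upper bound.

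\subsection*{S4. The prefactor on the plateau}

For the SSEP, $\rho=\sin^2F$ and $I=\int_0^1J_F^2$, with $J_F=F'+\frac14\beta U'\sin2F$. In terms of $w=e^{\beta U/2}\tan F$,
\begin{equation}
I=\int_0^1\frac{w'^2\,dx}{\big(e^{\beta U/2}+w^2e^{-\beta U/2}\big)^2}.
\label{Iw}
\end{equation}
Note that $R_+\asymp e^{\beta\Delta U}$ and $R_-\asymp1$.

\emph{Upper bound.} Let $z=\sqrt{R_+/R_-}\asymp e^{\beta\Delta U/2}$, and choose
\begin{equation*}
\frac1w=\frac1{\sqrt z}\,\frac{\int_0^xe^{-\beta U}}{\int_0^{x_+}e^{-\beta U}}\quad(x\le x_+),\qquad
w=\sqrt z\,\frac{\int_x^1e^{\beta U}}{\int_{x_+}^1e^{\beta U}}\quad(x\ge x_+).
\end{equation*}
In the denominator of Eq.~\eqref{Iw}, keep only the second term for $x\le x_+$ and only the first for $x\ge x_+$. Then
\begin{equation*}
I\le\frac1{z\int_0^{x_+}e^{-\beta U}}+\frac z{\int_{x_+}^1e^{\beta U}}=\frac{2+o(1)}{\sqrt{R_+R_-}}.
\end{equation*}
For $x_*\le x<x_+$ we have $\tan^2F\ge ze^{-\beta U}\to\infty$. For $x<x_*$, the bound $\int_0^xe^{-\beta U}\le e^{-\beta U(x)}$ gives $\tan^2F\ge ze^{\beta U+o(\beta)}\to\infty$. The mass is thus at least $x_+-o(1)$, which exceeds $\rb$. Replacing $w$ by $\min\{w,w_0\}$ does not increase $I$, and a suitable constant $w_0$ lowers the mass to $\rb$.

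\emph{Lower bound.} We use a Pr\"ufer transformation and a Lyapunov-type estimate. Since $\rb>x_+-x_-$, there is a small $\epsilon>0$ such that the complement of $\{x>\epsilon,\ U>\Delta U/2+\epsilon\}$ has length less than $\rb-\epsilon$. Every admissible profile therefore has a point $x_1$ in this set with $\rho(x_1)>\epsilon$. At that point $w(x_1)\ge\sqrt\epsilon\,e^{\beta(\Delta U/4+\epsilon/2)}$. Define
\begin{equation*}
X=Ae^{\beta U/4}\sin F,\qquad Y=Ae^{-\beta U/4}\cos F,\qquad A=\exp\Big(\frac\beta4\int_0^xU'\cos2F\Big).
\end{equation*}
Differentiation gives $X'=J_Fe^{\beta U/2}Y$ and $Y'=-J_Fe^{-\beta U/2}X$. Also $X(1)=0$ and $Y(x_1)=X(x_1)/w(x_1)$. Let $\alpha_\pm=\int_{x_1}^1|J_F|e^{\pm\beta U/2}$. On $[x_1,1]$ we obtain $\max X\le\alpha_+\max Y$ and $\max Y\le[1/w(x_1)+\alpha_-]\max X$. Hence
\begin{equation}
1\le\frac{\alpha_+}{w(x_1)}+\alpha_+\alpha_-.
\label{lyap}
\end{equation}

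We may assume $I\le3\sqrt{\Phi_1}$. Since $\int_\epsilon^1e^{\beta U}=[1+o(1)]R_+$, Cauchy-Schwarz gives $\alpha_+\le e^{\beta\Delta U/4+o(\beta)}$. So the first term in Eq.~\eqref{lyap} tends to zero. In a real Hilbert space, the quadratic form $u\mapsto(u,e_+)(u,e_-)$ has largest eigenvalue $\frac12[\|e_+\|\|e_-\|+(e_+,e_-)]$. Taking $u=|J_F|$ and $e_\pm=e^{\pm\beta U/2}$ in $L^2[x_1,1]$ gives
\begin{equation*}
\alpha_+\alpha_-\le\tfrac12I\Big([1+o(1)]\sqrt{R_+R_-}+1\Big).
\end{equation*}
With Eq.~\eqref{lyap}, this yields $I\ge[2-o(1)]/\sqrt{R_+R_-}$ and proves Eq.~\eqref{sqrt}.

\end{document}
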